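# The canonical connection of a higher order ODE system: a short proof by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucataru, Constantinescu and Dahl gave four equivalent characterizations of a canonical nonlinear connection for a system of ordinary differential equations of arbitrary order. They also computed its curvature components and derived the Jacobi equation for symmetries of the system. We give a short, self-contained proof of these results in full generality. The key is that the adapted coframe of the connection is $D^a dx/a!$ for a single first order operator $D$. The proof uses only the product rule and comparison of coefficients.

## 1. Introduction

### Known results

A system of ordinary differential equations of order $k+1$ on a manifold is described by a vector field $S$, called a semispray, on the tangent bundle of order $k$. For $k=1$, it has a canonical nonlinear connection, due to Crampin [5] and Grifone [7]. For $k>1$, several connections have been proposed. The one considered here goes back to Kosambi [9] and was given in coordinates by Miron and Atanasiu [10].

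The main result of Bucataru, Constantinescu and Dahl [2] has two parts. Their Theorem 3.10 characterizes this connection in four ways. Their Theorem 3.11 computes its curvature and describes the symmetries of $S$. These are Theorems 1 and 2 below.

The only proof of these theorems known to me is the one in [2]. For an arbitrary connection, it introduces recursively defined auxiliary tensors $I_{(2)},\dots,I_{(k)}$ and uses them to expand the brackets of $S$ with all the adapted frame fields. This yields general curvature formulas, which are compared with a formula for $\mathcal L_SJ$ from Lemma 3.1 of that paper. A further induction computes the action of the higher covariant derivatives on one-forms. The argument also draws on Lemma 3.6 and Propositions 3.7 and 3.8 there.

### What is new

The contribution of this note is a simpler proof. We differentiate the adapted coframe, using that Lie differentiation along $S$ merely shifts the coordinate differentials. All four characterizations turn out to express one fact, condition (v) of Theorem 1, which is not stated in [2]: the coframe consists of the normalized iterated derivatives of $dx$.

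The proof consists of differentiating three identities:

1. the expansion of the adapted coframe in the coordinate coframe;
2. the inverse expansion;
3. the relation $\theta_k\circ J=\theta_{k-1}$.

The second calculation also gives all the curvature components, in a single formula. The auxiliary tensors, the bracket table, the explicit curvature formulas for arbitrary connections and the extension of the higher covariant derivatives to one-forms are not needed. No result of [2] is used, and global existence of the connection is proved along the way.

### Related ideas

On functions, our operator $D$ and its iterates are Kosambi's [9]. Treating the adapted coframe as a list of vector-valued forms shifted by $J$ is the connection-map viewpoint of Bucataru [1], recently developed in the Riemannian setting by Camarinha and Goodman [4]. The normalization in (v) corresponds to the semi-canonical form of a linear equation in Wilczynski's theory, which Doubrov [6] applied to nonlinear systems by linearization. Jakubczyk and Kryński [8] use the analogous device of repeatedly bracketing a normalized vertical frame with the vector field. None of their results is needed below.

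## 2. Definitions and statements

All objects are smooth. We use the definitions of [2] in matrix notation, with the upper index as the row index.

Let $Q$ be an $n$-manifold, let $k\ge1$, and let $E\subset T^kQ$ be the set of $k$-jets of curves with nonzero velocity. A chart of $Q$ induces coordinates $y_0=x,y_1,\dots,y_k$ on $E$, where $y_a=x^{(a)}/a!$ is a column of $n$ functions. A *semispray* is a vector field $S$ on $E$ such that
$$
Sy_{a-1}=a\,y_a\quad(1\le a\le k),\qquad Sy_k=-(k+1)G
$$
for some column of functions $G$ in each chart. It represents the system
$$
x^{(k+1)}+(k+1)!\,G\bigl(x,x',\dots,x^{(k)}/k!\bigr)=0. \tag{1}
$$
Write $\mathcal L$ for the Lie derivative along $S$. The *tangent structure* $J$ is the $(1,1)$-tensor with $dy_a\circ J=dy_{a-1}$. Throughout, forms with index $-1$ are zero.

A *nonlinear connection* is a distribution $H_0$ complementary to $\ker dx$. In a chart it amounts to a choice of $n\times n$ matrix functions $N_1,\dots,N_k$, and $H_a=J^aH_0$ is spanned by
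$$
\frac{\delta}{\delta y_a^j}=\frac{\partial}{\partial y_a^j}-\sum_{b=1}^{k-a}\sum_{i=1}^n(N_b)^i_j\frac{\partial}{\partial y_{a+b}^i}\qquad(1\le j\le n).
$$
Thus $TE=H_0\oplus\dots\oplus H_k$. Let $h_a$ be the projectors, and put $v=h_k$.

The dual coframe consists of columns of one-forms $\theta_0=dx,\theta_1,\dots,\theta_k$, written $\delta y^{(a)}$ in [2]. With $N_0=-I$ and $M_0=I$,
$$
-dy_a=\sum_{b=0}^aN_b\,\theta_{a-b},\qquad
\theta_a=\sum_{b=0}^aM_b\,dy_{a-b}. \tag{2}
$$
The first formula is read off from the frame. Solving it gives the second, with *dual coefficients* $M_a=\sum_{b=1}^aN_bM_{a-b}$ for $a\ge1$. In particular, $M_1=N_1$ and $\theta_a\circ J=\theta_{a-1}$. The *components* of a vector field $X$ are the columns $X_a=\theta_a(X)$.

The *dynamical covariant derivative* $\nabla$ and the *Jacobi endomorphism* $\Phi=-v\circ\mathcal Lv$ are given by
$$
\nabla X=\sum_{a=0}^kh_a[S,h_aX],\qquad \Phi X=v[S,X-vX].
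$$
The *curvature components* are the matrices $R_0,\dots,R_{k-1}$ defined by $\theta_k\circ\Phi=\sum_{a<k}R_a\theta_a$. For $1\le a\le k$, the higher derivative $\nabla^{(a)}$ (see also [3] for $k=2$) applies to every component of a vector field the operator
$$
P_a=\sum_{b=0}^a\binom ab\,b!\,M_b\,S^{a-b}. \tag{3}
$$

A vector field $X$ is a *dynamical symmetry* if $[S,X]=0$. It is a *newtonoid* if $dy_a(X)=S^aX_0/a!$ for all $a\le k$. The *complete lift* $Z^{k,k}$ of a vector field $Z$ on $Q$ is the newtonoid with $X_0=Z(x)$; it does not involve $G$. Put $Z^{k,0}=J^kZ^{k,k}$. The field $Z$ is a *Lie symmetry* if $Z^{k,k}$ is a dynamical symmetry.

Finally, define
$$
D=\mathcal L+N_1,
$$
acting on columns of functions, on columns of one-forms, and columnwise on matrices. Here $\mathcal L$ acts entrywise and $N_1$ acts by left multiplication.

**Theorem 1.** *For a semispray $S$ and a nonlinear connection, the following are equivalent.*

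- (i) $\mathcal LJ+\mathrm{Id}-(k+1)v=i_J\Phi$, *where* $i_J\Phi=\Phi\circ J$.
- (ii) $\nabla^{(a)}=\nabla^a$ *for* $1\le a\le k$.
- (iii) $M_1=\partial G/\partial y_k$, *and* $aM_a=SM_{a-1}+M_1M_{a-1}$ *for* $2\le a\le k$.
- (iv) $N_1=\partial G/\partial y_k$, *and* $aN_a=SN_{a-1}-N_{a-1}N_1$ *for* $2\le a\le k$.
- (v) $\theta_a=D^adx/a!$ *for $0\le a\le k$, and the expansion of $D\theta_k$ in the adapted coframe has no $\theta_k$ term.*

*Exactly one connection on $E$ satisfies these conditions. It is called the canonical connection of $S$.*

Condition (ii) is stated on vector fields. Reading it on all tensor fields adds nothing: both sides equal $S^a$ on functions, and both are extended by the same binomial Leibniz rule, compatibly with contractions.

**Theorem 2.** *For the canonical connection, the following hold.*

(a) *A vector field $X$ on $E$ is a dynamical symmetry if and only if it is a newtonoid and*
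$$\frac1{k!}\nabla^{k+1}(J^kX)+\Phi X=0.$$

(b) *A vector field $Z$ on $Q$ is a Lie symmetry if and only if*
$$\frac1{k!}\nabla^{k+1}Z^{k,0}+\Phi Z^{k,k}=0.$$

(c) *A newtonoid $X$ is a dynamical symmetry if and only if, in each chart, $u=X_0$ satisfies the Jacobi equation*
$$
\frac1{k!}D^{k+1}u+\sum_{a=0}^{k-1}\frac1{a!}R_aD^au=0. \tag{4}
$$

(d) *Continue the recursion in* (iv) *by setting $(k+1)N_{k+1}=SN_k-N_kN_1$. Then*
$$
R_a=(k+1)\Bigl(\frac{\delta G}{\delta y_a}-N_{k+1-a}\Bigr)\qquad(0\le a\le k-1).
$$

In [2], the entries of $Du$ are written $\nabla u^i$. The case $a=0$ of (d) appears there separately, as $R_0=(k+1)\,\delta G/\delta x-SN_k+N_kN_1$.

## 3. Proof of Theorem 1

We work on any open subset of an induced chart, with an arbitrary connection. Since $\mathcal L$ commutes with $d$,
$$
\mathcal L\,dy_{a-1}=a\,dy_a\quad(0\le a\le k),\qquad \mathcal L\,dy_k=-(k+1)\,dG.
$$
For a matrix function $A$ and a column $\omega$ of one-forms, the product rule gives
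$$
D(A\omega)=(DA)\omega+A\,\mathcal L\omega,\qquad
\omega([S,X])=D\bigl(\omega(X)\bigr)-(D\omega)(X). \tag{5}
$$
The first rule also holds for columns of functions.

By the second rule, $\theta_k(\Phi X)=-(D\theta_k)(X-vX)$. Hence
$$
D\theta_k=-\sum_{a=0}^kR_a\theta_a, \tag{6}
$$
where $R_0,\dots,R_{k-1}$ are the curvature components and $R_k$ is one further matrix. Since $\theta_k=dy_k+N_1dy_{k-1}+\cdots$, the coefficient of $dy_k$ in $D\theta_k$ is $-(k+1)\,\partial G/\partial y_k+kN_1+N_1$. Thus
$$
R_k=(k+1)\bigl(\partial G/\partial y_k-N_1\bigr).
$$

For $1\le a\le k$, denote the errors in the three recursions by
$$
\mu_a=DM_{a-1}-aM_a,\qquad
\nu_a=SN_{a-1}-N_{a-1}N_1-aN_a,\qquad
\varepsilon_a=D\theta_{a-1}-a\theta_a .
$$
Note that $\mu_1=\nu_1=0$. Each of (iii), (iv) and (v) says that $R_k=0$ and that, respectively, all $\mu_a$, all $\nu_a$, or all $\varepsilon_a$ vanish.

**(iii) ⇔ (v).** Apply $D$ to the expansion (2) of $\theta_{a-1}$:
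$$
D\theta_{a-1}=\sum_{b=1}^a(DM_{b-1})\,dy_{a-b}+\sum_{b=0}^{a}(a-b)M_b\,dy_{a-b}.
$$
Subtracting $a\theta_a$ gives
$$
\varepsilon_a=\sum_{b=2}^a\mu_b\,dy_{a-b}. \tag{7}
$$
So all $\varepsilon_a$ vanish if and only if all $\mu_a$ do.

**(iv) ⇔ (v).** Apply $\mathcal L$ to the expansion (2) of $-dy_{a-1}$, using $\mathcal L\theta_b=D\theta_b-N_1\theta_b$:
$$
\begin{aligned}
-\mathcal L\,dy_{a-1}
&=\sum_{b=1}^a\Bigl((SN_{b-1}-N_{b-1}N_1)\,\theta_{a-b}+N_{a-b}\,D\theta_{b-1}\Bigr)\\
&=\sum_{b=1}^a\Bigl((bN_b+\nu_b)\,\theta_{a-b}+N_{a-b}\,(b\theta_b+\varepsilon_b)\Bigr)\\
&=a\sum_{b=0}^aN_b\theta_{a-b}+\sum_{b=1}^a\bigl(\nu_b\theta_{a-b}+N_{a-b}\varepsilon_b\bigr).
\end{aligned}
\tag{8}
$$
The left side and the first term of the last line both equal $-a\,dy_a$. Therefore the last sum is zero. If all $\varepsilon_b$ vanish, then so do all $\nu_b$, because the $\theta$'s form a coframe. If all $\nu_b$ vanish, then $\varepsilon_1,\varepsilon_2,\dots$ vanish in turn, because $N_0=-I$.

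**(i) ⇔ (iii).** Put $T=\mathcal LJ+\mathrm{Id}-(k+1)v-\Phi\circ J$. The product rule gives
$$
\omega\circ\mathcal LJ=\mathcal L(\omega\circ J)-(\mathcal L\omega)\circ J=D(\omega\circ J)-(D\omega)\circ J .
$$
For $a<k$ this yields $dy_a\circ\mathcal LJ=a\,dy_a-(a+1)\,dy_a=-dy_a$. These forms $dy_a$ annihilate the images of $v$ and $\Phi$, so $dy_a\circ T=0$. Hence $T=0$ if and only if $\theta_k\circ T=0$.

Now take $\omega=\theta_k$. By (6) and (7),
$$
\begin{aligned}
\theta_k\circ T
&=D\theta_{k-1}+\sum_{a\le k}R_a\theta_{a-1}-k\theta_k-\sum_{a<k}R_a\theta_{a-1}\\
&=R_k\theta_{k-1}+\sum_{b=2}^k\mu_b\,dy_{k-b}.
\end{aligned}
$$
The entries of $\theta_{k-1},dy_{k-2},\dots,dy_0$ are linearly independent. So $T=0$ if and only if $R_k$ and all $\mu_b$ vanish.

**(ii) ⇔ (iii).** By (5), $(\nabla X)_a=DX_a-(D\theta_a)(h_aX)$. For $a<k$, formula (7) shows that $D\theta_a=(a+1)\theta_{a+1}+\varepsilon_{a+1}$ has no $\theta_a$ term. Together with (6), this gives
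$$
(\nabla X)_a=DX_a\quad(a<k),\qquad(\nabla X)_k=DX_k+R_kX_k. \tag{9}
$$
Since $P_1=D$, condition (ii) says that $R_k=0$ and that $P_a=D^a$ on columns of functions for all $a\le k$.

Iterating the first rule in (5), starting with $A=I$, gives
$$
D^au=\sum_{b=0}^a\binom ab(D^bI)\,S^{a-b}u .
$$
Comparison with (3) shows that $P_a=D^a$ for all $a\le k$ if and only if $a!\,M_a=D^aI$ for all $a\le k$. (For necessity, take $u$ constant.) The latter equalities say exactly that all $\mu_a$ vanish.

**Existence and uniqueness.** In each induced chart, (iv) defines exactly one connection. Condition (i) does not refer to coordinates, so these connections agree on overlaps. ∎

## 4. Proof of Theorem 2

Now $R_k=0$ and all the errors vanish. By (5), (6) and (v), every vector field $X$ satisfies
$$
[S,X]_a=DX_a-(a+1)X_{a+1}\quad(a<k),\qquad
[S,X]_k=DX_k+\sum_{a<k}R_aX_a. \tag{10}
$$

**(a)–(c).** For $a<k$ we have $dy_a([S,X])=S\bigl(dy_a(X)\bigr)-(a+1)\,dy_{a+1}(X)$. Hence $X$ is a newtonoid if and only if $[S,X]$ is annihilated by $dy_0,\dots,dy_{k-1}$, or equivalently by $\theta_0,\dots,\theta_{k-1}$. In particular, every dynamical symmetry is a newtonoid.

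Let $X$ be a newtonoid and put $u=X_0$. The first part of (10) gives $X_a=D^au/a!$ for $a\le k$. By the second part, the only possibly nonzero component of $[S,X]$ is the left side of (4). This proves (c).

The field $J^kX$ has components $(0,\dots,0,u)$, and by (9) the operator $\nabla$ acts as $D$ on every component. Therefore
$$
[S,X]=\frac1{k!}\nabla^{k+1}(J^kX)+\Phi X .
$$
This proves (a), and (b) is the case $X=Z^{k,k}$.

**(d).** Put $\theta_{k+1}=D\theta_k/(k+1)$. With $N_{k+1}$ as in the statement, the calculation (8) is also valid for $a=k+1$, with $\nu_{k+1}=0$ and $\varepsilon_{k+1}=0$. Using (6), it reads
$$
(k+1)\,dG=(k+1)\sum_{b=0}^{k+1}N_b\theta_{k+1-b}
=\sum_{a=0}^k\bigl(R_a+(k+1)N_{k+1-a}\bigr)\theta_a .
$$
Since $dG=\sum_{a=0}^k(\delta G/\delta y_a)\,\theta_a$, comparing coefficients proves (d). ∎

## 5. Geodesic variations

The Jacobi equation for nearby solutions [2, Proposition 3.13] follows at once. A *geodesic* is a regular solution $c$ of (1). Along the $k$-jet of $c$, the operator $S$ becomes $d/dt$ and $D$ becomes $d/dt+N_1$.

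**Corollary 3.** *For the canonical connection, equation (4) along a geodesic $c$ is the linearization of (1) along $c$. In particular, the variation field of every variation of $c$ through geodesics satisfies (4).*

*Proof.* Let $u$ be a column of functions in a chart, and let $X$ be the newtonoid with $X_0=u$. Then $[S,X]$ lies in $H_k$, on which $\theta_k=dy_k$. So the left side of (4) equals
$$
dy_k([S,X])=\frac1{k!}S^{k+1}u+(k+1)\sum_{a=0}^k\frac1{a!}\frac{\partial G}{\partial y_a}S^au .
$$
Along the jet of $c$, this is $1/k!$ times the linearization of (1). Since $c$ is regular, every vector field along $c$ is locally the restriction of such a $u$. This proves the first assertion. The second follows by differentiating (1) with respect to the parameter of the variation. ∎
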